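\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}

\begin{document}
\title{When are Maschke functors separable of the second kind?\\
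Entwining structures over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For relative Hopf modules over a Hopf algebra, Caenepeel and Militaru proved that the forgetful functor is $H$-Maschke if and only if it is $H$-separable, where $H$ forgets the action. We determine the commutative rings over which this holds for every entwining structure with projective coalgebra: they are the rings all of whose residue fields are perfect. Over an arbitrary commutative ring, $H$-separability is equivalent to the Maschke property for the entwining structure and its geometric fibres. No antipode, grouplike element, bijectivity or finiteness condition is needed. Over a perfect field, we also find the finiteness condition that is necessary and sufficient for the dual result.
\end{abstract}

\section{Introduction}
The proof of {\sl Maschke's Theorem} gives more than the splitting of exact sequences of representations: it gives one formula that splits all of them. The first property is {\sl semisimplicity}, and the second is {\sl separability}, which was put in categorical form in \cite{NVV}. Caenepeel and Militaru \cite{CM} introduced relative versions of both, the $H$-Maschke and the $H$-separable functors. The second property implies the first, and the problem is to decide when the converse holds.

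The principal case settled in \cite{CM} concerns a Hopf algebra $L$ and an $L$-comodule algebra $A$. Let $H:\Mm_A^L\to\Mm^L$ forget the action. By \cite[Theorem 5.20]{CM}, the forgetful functor $\Mm_A^L\to\Mm_k$ is $H$-Maschke if and only if it is $H$-separable, if and only if there is a total integral in the sense of Doi \cite{Doi85}. The proof builds a natural splitting out of the total integral and the antipode. For a general entwining structure $(A,C,\psi)$, it is known that $H$-separability amounts to the existence of a certain map $\theta:C\ot C\to A$, and that it makes every entwined module relative injective over $C$; see \cite[Theorem 2.6]{MM} and \cite[Proposition 5.12]{CM}. Those results construct $\theta$ only from splittings that are already natural.

Doi's criterion for the relative injectivity of $A$ itself has since been extended to bijective entwining structures with a grouplike element \cite{SS,BB}. Its equivalence with a relative separability property holds for Hopf algebroids with bijective antipode \cite{ABM}. More recent work treats heavily separable functors of the second kind \cite{BD}, and relates separability to total integrals for bialgebras \cite{AMS} and for certain cowreaths \cite{Renda}. To our knowledge, the converse has not been treated for arbitrary entwining structures.

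We assume only that $C$ is projective over the commutative ring $k$. Our main result, Theorem~\ref{main}, extends the equivalences of \cite[Theorem 5.20]{CM} to {\sl every} entwining structure, provided that the coalgebras $C\ot\kappa(\gp)$ over the residue fields of $k$ have coseparable coradicals. This proviso is automatic if the residue fields are perfect, for instance if $k$ is a perfect field, $\mathbb{Z}$, or any $\mathbb{Q}$-algebra. This class of rings is optimal: over every other ring the equivalence fails, already for relative Hopf modules over a bialgebra of finite rank (Theorem~\ref{sharp}). Theorem~\ref{criterion} gives a criterion valid over all commutative rings.

In Section~\ref{cohom} we prove a vanishing theorem for the cohomology of entwined modules with a second coaction. It has two classical models. One is the idea, which goes back to Auslander and Reiten \cite{AR}, of testing the projectivity of a bimodule over finite dimensional algebras on one-sided modules. The other is the fact that separability of a module-finite algebra can be tested over residue fields \cite{EW}. In Section~\ref{sep} we construct $\theta$, using Kaplansky's d\'evissage \cite{Kap}. Section~\ref{appl} contains the counterexamples and two criteria for total integrals. It also treats the dual theorem \cite[Theorem 5.21]{CM} for all entwining structures over a perfect field. There the answer is different: separability is equivalent to the Maschke property together with local finiteness of the category of entwined modules (Theorem~\ref{dual}).

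\section{Preliminaries}
Unadorned $\ot$ and $\Hom$ are over the commutative ring $k$, and $Z^*=\Hom(Z,k)$. Unless another ring is named, ``finitely generated'' means finitely generated over $k$. The {\it residue fields} of $k$ are the fraction fields $\kappa(\gp)$ of $k/\gp$, for all prime ideals $\gp$. We write $\Delta(c)=c_{(1)}\ot c_{(2)}$ for a comultiplication, $\rho(m)=m_{[0]}\ot m_{[1]}$ for a right coaction and $m_{[-1]}\ot m_{[0]}$ for a left coaction.

We recall the definitions of \cite{CM}. Let $F:\Cc\to\Dd$ and $H:\Cc\to\Ee$ be functors. Then $F$ is {\it $H$-separable} if there is a natural transformation $\Pp:\Hom_\Dd(F,F)\to\Hom_\Ee(H,H)$ with $\Pp(F(f))=H(f)$ for all $f$. It is {\it $H$-Maschke} if $H(f)$ factors through $H(i)$ for all $i:N\to N'$ and $f:N\to M$ in $\Cc$ such that $F(i)$ is a split monic. It is {\it dual $H$-Maschke} if $F^{\rm op}$ is $H^{\rm op}$-Maschke. For abelian categories, $F$ is {\it $H$-semisimple} if every short exact sequence made split exact by $F$ is made split exact by $H$.

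An entwining structure $(A,C,\psi)$ \cite{BM} consists of an algebra $A$, a coalgebra $C$ and a linear map $\psi:C\ot A\to A\ot C$, written $\psi(c\ot a)=a_\psi\ot c^\psi=a_\Psi\ot c^\Psi$, such that
\begin{align*}
(ab)_\psi\ot c^\psi&=a_\psi b_\Psi\ot c^{\psi\Psi},& 1_\psi\ot c^\psi&=1\ot c,\\
a_\psi\ot\Delta(c^\psi)&=a_{\psi\Psi}\ot c_{(1)}^\Psi\ot c_{(2)}^\psi,&\varepsilon(c^\psi)a_\psi&=\varepsilon(c)a.
\end{align*}
{\it Throughout the paper, $C$ is projective as a $k$-module.} Extension of scalars along a ring map from $k$ to a field $K$ gives an entwining structure $(A_K,C_K,\psi_K)$.

An entwined module is a right $A$-module and right $C$-comodule with $\rho(ma)=m_{[0]}a_\psi\ot m_{[1]}^\psi$. Entwined modules form an abelian category $\Mm(\psi)_A^C$, in which kernels and colimits are computed in $\Mm_k$. As in \cite{CM}, the forgetful functors are denoted by
$$\Mm(\psi)_A^C\xrightarrow{F}\Mm_A\xrightarrow{H_1}\Mm_k,\qquad
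\Mm(\psi)_A^C\xrightarrow{H}\Mm^C\xrightarrow{F_1}\Mm_k.$$
The functor $F$ has the right adjoint $\bullet\ot C$, with unit $\rho$. The functor $H$ has the left adjoint $\bullet\ot A$, where $\rho(v\ot a)=v_{[0]}\ot a_\psi\ot v_{[1]}^\psi$; its unit is $v\mapsto v\ot1$, and its counit is the action. If $L$ is a bialgebra and $A$ is a right $L$-comodule algebra, then $\psi(l\ot a)=a_{[0]}\ot la_{[1]}$ gives the category $\Mm_A^L$ of relative Hopf modules.

A comodule $M$ is {\it relative injective} if colinear maps into $M$ extend along $k$-split monics of comodules. Equivalently, $\rho_M$ has a colinear retraction.

\begin{definition}\rm
A {\it total integral on} a right $C$-comodule $V$ is a colinear map $\varphi:V\ot C\to V\ot A$ such that $\varphi(\rho(v))=v\ot1$ for all $v\in V$. Here $V\ot C$ has the coaction $I_V\ot\Delta$. We say that $(A,C,\psi)$ {\it has enough total integrals} if there is a total integral on every finitely generated right $C$-comodule.
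\end{definition}

For relative Hopf modules, a total integral on the trivial comodule $k$ is a total integral in the sense of Doi: a colinear map $L\to A$ preserving $1$.

\begin{lemma}\label{easy}
1) The functor $F$ is $H$-separable if and only if $H_1\circ F$ is $H$-separable, if and only if there is a linear map $\theta:C\ot C\to A$ such that
\begin{equation}\label{theta}
\theta(c\ot d_{(1)})\ot d_{(2)}=\theta(c_{(2)}\ot d)_\psi\ot c_{(1)}^\psi,
\qquad\theta(\Delta(c))=\varepsilon(c)1
\end{equation}
for all $c,d\in C$.\\
2) For $H_1\circ F$, each of the properties $H$-Maschke, dual $H$-Maschke and $H$-semisimple is equivalent to the relative injectivity of all entwined modules as $C$-comodules.\\
3) The conditions in 1) imply those in 2), and these imply that there are enough total integrals.
\end{lemma}

\begin{proof}
1) The first and third conditions are equivalent by \cite[Proposition 5.12]{CM}, and the second clearly implies the first. Given $\theta$, the maps $\nu_M(m\ot c)=m_{[0]}\theta(m_{[1]}\ot c)$ are colinear retractions of $\rho_M$, natural in $M$. For a linear map $f:M\to N$ of entwined modules, put $\Pp(f)=\nu_N\circ(f\ot I_C)\circ\rho_M$. This shows that $H_1\circ F$ is $H$-separable.

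2) Each of the three properties says that all $k$-split short exact sequences of entwined modules split in $\Mm^C$; for the first two, take $f$ to be an identity in the definition. This holds if all entwined modules are relative injective. For the converse, use the $k$-split monic $\rho_M$.

3) The first implication follows from the existence of $\nu_M$. If $V\ot A$ is relative injective, then $v\mapsto v\ot1$ extends along $\rho_V$ to a total integral.
\end{proof}

Over a field, a coalgebra $D$ is {\it coseparable} if there is $\gamma\in(D\ot D)^*$ with
\begin{equation}\label{cosep}
\gamma(c\ot d_{(1)})d_{(2)}=c_{(1)}\gamma(c_{(2)}\ot d),\qquad\gamma\circ\Delta=\varepsilon.
\end{equation}
The coradical $C_0$ of $C$ is a direct sum of duals of finite dimensional simple algebras. It is coseparable when these algebras are separable, in particular if the field is perfect or $C$ is pointed.

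Finally, we recall the description of comodules as rational modules (see \cite{BW}). Let $Z$ be a projective $k$-module with dual basis $(z_j,z_j^*)$. A submodule $U\subset Z^*$ is {\it open} if it contains $W^\perp$ for some finitely generated $W\subset Z$. Then almost all $z_j^*$ lie in $U$, and the others generate $Z^*/U$.

The convolution algebra $C^*$ acts on right and left $C$-comodules by
$$\alpha\cdot m=m_{[0]}\alpha(m_{[1]}),\qquad m\cdot\alpha=\alpha(m_{[-1]})m_{[0]}.$$
This identifies right (left) comodules with the left (right) $C^*$-modules in which every element has an open annihilator. In terms of a dual basis of $C$, the right coaction is $\rho(m)=\sum_i c_i^*\cdot m\ot c_i$. Bicomodules correspond to bimodules with this property on both sides. The subbicomodule generated by $m$ is spanned by the finitely many nonzero elements $c_i^*\cdot m\cdot c_j^*$. Thus every bicomodule, and likewise every comodule, is the directed union of finitely generated ones. A finitely generated comodule is annihilated by an open two-sided ideal of $C^*$.

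\section{Cohomology of entwined modules with two coactions}\label{cohom}
For a $C$-bicomodule $X$, let $h^n(X)$ be the cohomology of the Hochschild type complex $(X\ot C^{\ot n})_{n\geq0}$ (cf. \cite{Doi81}), with differential
\begin{align*}
d(x\ot c^1\ot\cdots\ot c^n)={}&x_{[0]}\ot x_{[1]}\ot c^1\ot\cdots\ot c^n\\
&+\sum_{i=1}^n(-1)^i x\ot c^1\ot\cdots\ot\Delta(c^i)\ot\cdots\ot c^n\\
&+(-1)^{n+1}x_{[0]}\ot c^1\ot\cdots\ot c^n\ot x_{[-1]}.
\end{align*}
In particular,
$$h^0(X)=\{x\in X\mid\alpha\cdot x=x\cdot\alpha\ \mbox{for all }\alpha\in C^*\}.$$
The functors $h^n$ commute with direct limits and with localization in $k$. Since $C$ is flat, every short exact sequence of bicomodules, $k$-split or not, gives a long exact sequence. We call $X$ {\it acyclic} if $h^n(X)=0$ for all $n\geq1$.

If $V$ is a left comodule, the bicomodule $V\ot C$ is acyclic. Indeed, the map
$$s(v\ot c\ot c^1\ot\cdots\ot c^n)=\varepsilon(c)\,v\ot c^1\ot\cdots\ot c^n$$
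satisfies $sd+ds=I$ in positive degrees. Symmetrically, $C\ot V$ is acyclic for every right comodule $V$.

\begin{definition}\rm
Let $\Bb$ be the category of entwined modules $X$ with a left $C$-coaction such that the corresponding right $C^*$-action is by endomorphisms of the entwined module $X$. For an open two-sided ideal $J\subset C^*$ and $T=C^*/J$, let $\Bb_T$ be the full subcategory defined by $X\cdot J=0$. For an ideal $\ga\subset k$, let $\Bb_{T,\ga}\subset\Bb_T$ be defined by $\ga X=0$.
\end{definition}

Objects of $\Bb$ are bicomodules. All these categories are closed under kernels, colimits and tensoring with $k$-modules.

Let $M$ be an entwined module. For a left comodule $V$, we have $M\ot V\in\Bb$, with the left coaction coming from $V$ and the other structures from $M$. In particular $M\ot T\in\Bb_T$. As $T$ is finitely generated and $C$ is projective,
$$\Hom(T,N)\ot C\cong\Hom(T,N\ot C)$$
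for every $k$-module $N$. So $\Hom(T,M)$ inherits an entwined module structure from $M$. It is an object of $\Bb_T$, with $(f\cdot t)(t')=f(tt')$.

\begin{lemma}\label{acyclic}
If there are enough total integrals, then $M\ot V$ and $\Hom(T,M)$ are acyclic, for all $M$, $V$ and $T$ as above.
\end{lemma}

\begin{proof}
These bicomodules are the direct limits of $W\ot V$ and $\Hom(T,W)$, where $W$ runs over the finitely generated subcomodules of $M$. A total integral on $W$ factors the inclusion $W\to M$ into colinear maps
$$W\xrightarrow{\rho}W\ot C\xrightarrow{\varphi}W\ot A\longrightarrow M.$$
Hence $W\ot V\to M\ot V$ factors through the acyclic bicomodule $(W\ot V)\ot C$, and $\Hom(T,W)\to\Hom(T,M)$ factors through the acyclic bicomodule $\Hom(T,W)\ot C$. Both maps therefore vanish on $h^n$ for $n\geq1$. Now pass to the limit.
\end{proof}

\begin{lemma}\label{field}
Assume that $k$ is a field, that $C_0$ is coseparable, and that there are enough total integrals. Then every $X\in\Bb$ is acyclic.
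\end{lemma}

\begin{proof}
The socle series of the left comodule $X$ exhausts $X$. Its terms are stable under all left colinear endomorphisms, so they are subobjects in $\Bb$. We may therefore assume that $X$ is a semisimple left comodule. The left coaction is then a bicolinear map $X\to C_0\ot X$, where the target has its left coaction from $C_0$ and its right coaction from $X$. By (\ref{cosep}), it has the bicolinear retraction
$$c\ot x\mapsto\gamma(c\ot x_{[-1]})x_{[0]}.$$
So $X$ is a direct summand of $C_0\ot X$, which is acyclic by Lemma~\ref{acyclic}.
\end{proof}

To pass from fields to rings without a chain condition, we show that acyclicity in $\Bb_{T,\ga}$ is controlled by a single cohomology class. The $C^*$-bimodule $T$ is a bicomodule. Let $P=T\ot A$ be the entwined module induced from the right comodule $T$. Right multiplication on the first factor makes $P$ an object of $\Bb_T$, and $u=1\ot1$ lies in $h^0(P)$. If $X\in\Bb_T$ and $x\in h^0(X)$, then $t\mapsto x\cdot t$ is a bimodule map $T\to X$. Hence
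\begin{equation}\label{yoneda}
P\to X,\qquad t\ot a\mapsto(x\cdot t)a
\end{equation}
is a morphism in $\Bb_T$ sending $u$ to $x$. The action of $T$ on $P$ gives a $k$-split exact sequence in $\Bb_T$,
\begin{equation}\label{omega}
0\to\Omega\to P\ot T\xrightarrow{\mu}P\to0.
\end{equation}
Let $\xi\in h^1(\Omega)$ be the image of $u$ under the connecting map, and let $\xi_\ga$ be the image of $\xi$ in $h^1(\Omega/\ga\Omega)$.

\begin{lemma}\label{class}
Assume that $\Hom(T,X)$ is acyclic for every $X\in\Bb_T$.\\
1) If $r\in k$ and $r\xi_\ga=0$, then $rh^1(X)=0$ for every $X\in\Bb_{T,\ga}$.\\
2) If $\xi_\ga=0$, then every $X\in\Bb_{T,\ga}$ is acyclic.
\end{lemma}

\begin{proof}
1) Write $\ol P=P/\ga P$. The sequence (\ref{omega}) stays exact modulo $\ga$, so there is $y\in h^0(\ol P\ot T)$ with $\mu(y)=r\ol u$. The map $x\mapsto(t\mapsto x\cdot t)$ gives an exact sequence in $\Bb_{T,\ga}$,
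\begin{equation}\label{shift}
0\to X\to\Hom(T,X)\xrightarrow{q}X'\to0.
\end{equation}
Evaluation at $1$ splits it in $\Mm(\psi)_A^C$. Let $s$ be a section of $q$ in that category.

Take $x'\in h^0(X')$. By (\ref{yoneda}) there is $g:\ol P\to X'$ in $\Bb_T$ with $g(\ol u)=x'$. The map
$$g':\ol P\ot T\to\Hom(T,X),\qquad g'(w\ot t)=s(g(w))\cdot t$$
is a morphism in $\Bb_T$, and $qg'=g\mu$. Thus $g'(y)\in h^0(\Hom(T,X))$ is mapped by $q$ to $rx'$. Since $\Hom(T,X)$ is acyclic, $h^1(X)$ is the cokernel of $h^0(q)$, and so it is killed by $r$.

2) By 1), $h^1$ vanishes on $\Bb_{T,\ga}$. By (\ref{shift}), $h^{n+1}(X)\cong h^n(X')$ for $n\geq1$. Use induction on $n$.
\end{proof}

\begin{proposition}\label{vanishing}
Assume that $X\ot\kappa(\gp)$ is acyclic for every $X\in\Bb$ and every prime ideal $\gp$. If there are enough total integrals, or if $C$ is finitely generated, then every object of $\Bb$ is acyclic. In particular, $h^0$ is exact on $\Bb$.
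\end{proposition}

\begin{proof}
Every $X\in\Bb$ is the directed union of its subobjects $\{x\mid x\cdot J=0\}$, with $J$ an open two-sided ideal. So it suffices to treat each $\Bb_T$. If $C$ is finitely generated, we take $T=C^*$, and then $\Hom(T,X)\cong C\ot X$ is acyclic. In view of Lemma~\ref{acyclic}, we can apply Lemma~\ref{class} in both cases, and we have to show that $\xi=0$.

Suppose that $\xi\neq0$. Since $h^1$ commutes with direct limits, the set of ideals $\ga$ with $\xi_\ga\neq0$ is closed under unions of chains. Let $\gp$ be a maximal element of this set. It is a proper ideal, and Lemma~\ref{class} gives
\begin{equation}\label{torsion}
\mbox{if $X\in\Bb_{T,\gp}$ and $rX=0$ for some $r\notin\gp$, then $X$ is acyclic.}
\end{equation}
The ideal $\gp$ is prime. Indeed, suppose that $rr'\in\gp$ with $r,r'\notin\gp$, and put $X=\Omega/\gp\Omega$. Then $rX$ and $X/rX$ are acyclic by (\ref{torsion}). So $X$ is acyclic, contrary to $\xi_\gp\neq0$.

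We will use the following consequence of the long exact sequence: a morphism with acyclic kernel and cokernel is surjective on $h^1$ and bijective on $h^2$.

Assume first that there are enough total integrals, and let $X\in\Bb_{T,\gp}$. The kernel and cokernel of $X\to X\ot\kappa(\gp)$ are torsion $k/\gp$-modules. They are directed unions of subobjects as in (\ref{torsion}), hence acyclic. Therefore
$$h^2(X)\cong h^2(X\ot\kappa(\gp))=0\qquad\mbox{for every }X\in\Bb_{T,\gp}.$$
The action of $T$ gives an exact sequence $0\to X'\to X\ot T\to X\to0$ in $\Bb_{T,\gp}$, with acyclic middle term by Lemma~\ref{acyclic}. So $h^1(X)\cong h^2(X')=0$. For $X=\Omega/\gp\Omega$, this is a contradiction.

Assume now that $C$ is finitely generated, and let $X=\Omega/\gp\Omega$. We have $h^1(X)_\gp=h^1(X\ot\kappa(\gp))=0$, so $r\xi_\gp=0$ for some $r\notin\gp$. By Lemma~\ref{class}, $rh^1(X)=0$. On the other hand, multiplication by $r$ on $X$ has acyclic kernel and cokernel, by (\ref{torsion}). Hence $h^1(X)=rh^1(X)=0$, again a contradiction.
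\end{proof}

\section{$H$-Maschke functors and $H$-separability}\label{sep}
For a bicomodule $Z$ and a linear map $f:Z\to A$, define $\partial f:Z\to A\ot C$ by
$$(\partial f)(z)=\psi\bigl(z_{[-1]}\ot f(z_{[0]})\bigr)-f(z_{[0]})\ot z_{[1]},$$
and put $\Int(Z)=\{f\mid\partial f=0\}$. The first equation in (\ref{theta}) says that $\theta\in\Int(C\ot C)$, for the outer coactions on $C\ot C$. The second prescribes $\theta$ on $\Delta(C)$. So the construction of $\theta$ is an extension problem.

\begin{proposition}\label{extension}
Assume that $h^0$ is exact on $\Bb$. Let $Z$ be a bicomodule that is projective over $k$, and let $Z'$ be a subbicomodule that is a direct summand over $k$. Then the restriction map $\Int(Z)\to\Int(Z')$ is surjective.
\end{proposition}

\begin{proof}
{\sl Step 1: $\Int(Z)$ as an inverse limit.} For an open submodule $U\subset Z^*$, consider
$$\omega_U=\sum_j\ol{z_j^*}\ot z_j\in(Z^*/U)\ot Z.$$
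This is the unique element with $(I\ot g)(\omega_U)=\ol g$ for all $g\in Z^*$. For every $k$-module $N$, the maps $f\mapsto(I\ot f)(\omega_U)$ define a bijection
\begin{equation}\label{limit}
\Hom(Z,N)\cong\varprojlim_U\,\bigl((Z^*/U)\ot N\bigr).
\end{equation}
This is clear if $Z$ is free. The map is natural in $Z$, by the uniqueness of $\omega_U$, so the projective case follows.

The dual $Z^*$ is a $C^*$-bimodule, by $(\alpha\cdot g\cdot\beta)(z)=g(\beta\cdot z\cdot\alpha)$. Let $U$ be an open subbimodule and $V=Z^*/U$. Then $U\supset W^\perp$ for some finitely generated subbicomodule $W$, so an open ideal annihilates $V$ on both sides. Thus $V$ is a bicomodule. The induced entwined module $V\ot A$, with the left coaction of $V$, lies in $\Bb$.

Write $\omega_U=v\ot z$, with summation understood. Applying $I\ot g$ for all $g\in Z^*$ shows that $\alpha\cdot v\ot z=v\ot z\cdot\alpha$ and $v\cdot\alpha\ot z=v\ot\alpha\cdot z$. In terms of coactions,
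$$v_{[0]}\ot v_{[1]}\ot z=v\ot z_{[-1]}\ot z_{[0]},\qquad
v_{[0]}\ot z\ot v_{[-1]}=v\ot z_{[0]}\ot z_{[1]}.$$
For $f:Z\to A$, we obtain in the complex of $V\ot A$
$$d(v\ot f(z))=v_{[0]}\ot\psi(v_{[1]}\ot f(z))-v_{[0]}\ot f(z)\ot v_{[-1]}=v\ot(\partial f)(z).$$
Applying (\ref{limit}) to $N=A$ and $N=A\ot C$, we find
\begin{equation}\label{int}
\Int(Z)\cong\varprojlim_U h^0\bigl((Z^*/U)\ot A\bigr),
\end{equation}
where $U$ runs over any cofinal family of open subbimodules. This bijection is compatible with restriction to $Z'$.

{\sl Step 2: the countably generated case.} Write $Z$ as the union of finitely generated subbicomodules $0=W_0\subset W_1\subset\cdots$. Put $U_n=W_n^\perp$, and let $U'_n$ be its image under the surjective bimodule map $Z^*\to Z'^*$. If $\pi:Z\to Z'$ is a linear projection, then in $Z'^*$ we have
$$\pi(W_n)^\perp\subset U'_n\subset(W_n\cap Z')^\perp.$$
Hence both $(U_n)$ and $(U'_n)$ are cofinal families of open subbimodules.

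Put $V_n=Z^*/U_n$ and $V'_n=Z'^*/U'_n=Z^*/(U_n+Z'^\perp)$. The sequence
$$V_{n+1}\to V_n\oplus V'_{n+1}\to V'_n\to0,$$
in which the second map is the difference of the projections, is exact. It stays exact after tensoring with $A$. Writing $X_n=V_n\ot A$ and $X'_n=V'_n\ot A$, and using the exactness of $h^0$, we see that
$$h^0(X_{n+1})\to h^0(X_n)\times_{h^0(X'_n)}h^0(X'_{n+1})$$
is surjective. By induction, starting from $X_0=0$, every compatible sequence in $(h^0(X'_n))$ lifts to a compatible sequence in $(h^0(X_n))$. Now apply (\ref{int}).

{\sl Step 3: the general case.} By Kaplansky's Theorem \cite{Kap}, every projective module is a direct sum of countably generated modules. Applying this to $Z'$ and to a complement, we write $Z=\bigoplus_{j\in\Lambda}Z_j$ and $Z'=\bigoplus_{j\in\Lambda'}Z_j$, with all $Z_j$ countably generated. Call $S\subset\Lambda$ {\it closed} if $Z_S=\bigoplus_{j\in S}Z_j$ is a subbimodule. Unions and intersections of closed sets are closed, and $\Lambda'$ is closed. If $S$ is countable, the subbimodule generated by $Z_S$ lies in $Z_{S'}$ for some countable $S'\supset S$. Iterating, we see that every index belongs to a countable closed set.

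Let $f'\in\Int(Z')$. By Zorn's Lemma there is a maximal pair $(S,f)$ with $S\supset\Lambda'$ closed and $f\in\Int(Z_S)$ extending $f'$. If $S\neq\Lambda$, choose a countable closed set $E\not\subset S$. By Step 2, the restriction of $f$ to $Z_{S\cap E}$ extends to an element of $\Int(Z_E)$. Together with $f$, this defines an element of $\Int(Z_{S\cup E})$, contradicting maximality.
\end{proof}

\begin{theorem}\label{criterion}
Let $(A,C,\psi)$ be an entwining structure over an arbitrary commutative ring $k$, with $C$ projective. The following assertions are equivalent:\\
1) $F$ is $H$-separable;\\
2) $H_1\circ F$ is $H$-Maschke, and the same holds for $(A_K,C_K,\psi_K)$ whenever $K$ is the algebraic closure of a residue field of $k$;\\
3) $(A,C,\psi)$ has enough total integrals, and every residue field of $k$ has a field extension $K$ such that $(A_K,C_K,\psi_K)$ has enough total integrals and $C_K$ has coseparable coradical.\\
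If $C$ is finitely generated, the first clause of 2) and of 3) can be omitted.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$: the equations (\ref{theta}) are preserved by extension of scalars. Apply Lemma~\ref{easy}.\\
$2)\Rightarrow3)$: from Lemma~\ref{easy}, since algebraically closed fields are perfect.\\
$3)\Rightarrow1)$: let $X\in\Bb$, and let $K\supset\kappa(\gp)$ be as in 3). Then $X\ot K$ belongs to the category $\Bb$ of $(A_K,C_K,\psi_K)$, so it is acyclic by Lemma~\ref{field}. Its complex is obtained from that of $X\ot\kappa(\gp)$ by field extension. Hence $X\ot\kappa(\gp)$ is acyclic. By Proposition~\ref{vanishing}, $h^0$ is exact on $\Bb$; if $C$ is finitely generated, this does not use the first clause of 3).

The map $\Delta:C\to C\ot C$ is bicolinear and $k$-split. The map $c\mapsto\varepsilon(c)1$ lies in $\Int(C)$, because $\psi(c\ot1)=1\ot c$. By Proposition~\ref{extension}, it extends along $\Delta$ to some $\theta\in\Int(C\ot C)$. This $\theta$ satisfies (\ref{theta}).
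\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $(A,C,\psi)$ be an entwining structure over a commutative ring $k$, with $C$ projective. Assume that $C\ot\kappa(\gp)$ has coseparable coradical for every prime ideal $\gp$; this is automatic if all residue fields of $k$ are perfect. The following assertions are equivalent:\\
1) $F$ is $H$-separable;\\
2) $H_1\circ F$ is $H$-separable;\\
3) $H_1\circ F$ is $H$-Maschke;\\
4) $H_1\circ F$ is dual $H$-Maschke;\\
5) $H_1\circ F$ is $H$-semisimple;\\
6) there is a map $\theta:C\ot C\to A$ satisfying (\ref{theta});\\
7) there is a total integral on every finitely generated right $C$-comodule.
\end{theorem}

\begin{proof}
By Lemma~\ref{easy}, only $7)\Rightarrow1)$ remains. Let $K=\kappa(\gp)$, and let $V$ be a finite dimensional $C_K$-comodule. View $V$ as a $C$-comodule, and choose a finitely generated $C$-subcomodule $W$ containing a $K$-basis of $V$. Then $W\ot K\cong V$, and a total integral on $W$ gives one on $V$ by extension of scalars. So condition 3) of Theorem~\ref{criterion} holds.
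\end{proof}

\begin{remarks}\rm
1) The hypothesis on the coradicals also holds, for arbitrary $k$, if all $C\ot\kappa(\gp)$ are pointed. It holds as well if $C$ is obtained from a projective $\mathbb{Z}$-coalgebra by extension of scalars, since over a perfect field the coradical commutes with field extension.\\
2) For relative Hopf modules over a Hopf algebra, the Maschke property is equivalent to the existence of Doi's total integral \cite{Doi85}, and so it survives extension of scalars. Theorem~\ref{criterion} therefore recovers the equivalence in \cite[Theorem 5.20]{CM} for projective Hopf algebras over any $k$. That theorem does not require projectivity. We do not know whether flatness of $C$ would suffice in our results.
\end{remarks}

\section{Examples and applications}\label{appl}
\subsubsection*{Bialgebras and imperfect residue fields}
We first show that the class of ground rings in Theorem~\ref{main} cannot be enlarged.

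\begin{theorem}\label{sharp}
For a commutative ring $k$, the following assertions are equivalent:\\
1) all residue fields of $k$ are perfect;\\
2) for every entwining structure over $k$ with $C$ projective, $H_1\circ F$ is $H$-separable as soon as it is $H$-Maschke;\\
3) the same holds for $\Mm_A^L$, for every commutative and cocommutative bialgebra $L$ that is free of finite rank, and every $L$-comodule algebra $A$.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ is part of Theorem~\ref{main}, and $2)\Rightarrow3)$ is trivial.\\
$3)\Rightarrow1)$: suppose that $\kappa=\kappa(\gp)$ is imperfect, of characteristic $p$. Since $\kappa$ is the fraction field of $k/\gp$, there is $r\in k$ whose image in $\kappa$ is not a $p$-th power. Let $D$ be the coalgebra dual to $k\times k[x]/(x^p-r)$, and let $g\in D$ be the grouplike element given by the first projection. The direct sum of coalgebras $L=k1\oplus D$ is a bialgebra, with unit $1$ and
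$$dd'=\varepsilon(d)\varepsilon(d')g\qquad(d,d'\in D).$$
It is commutative, cocommutative and free of rank $p+2$.

Let $A=\kappa$, with the trivial coaction. Then $\Mm_A^L$ is the category of modules over
$$L^*\ot\kappa\cong\kappa\times\kappa\times K,\qquad K=\kappa(r^{1/p}).$$
It is semisimple, so $H_1\circ F$ is $H$-Maschke. If it were $H$-separable, the Maschke property would persist after extension of scalars to $K$. As $A_K=K$, the algebra $L^*\ot K\cong K\times K\times K[y]/(y^p)$ would then be semisimple, which is false.
\end{proof}

\subsubsection*{Total integrals and simple comodules}
For Hopf algebras, condition 7) of Theorem~\ref{main} only has to be tested on the trivial comodule. For an entwining structure over a field, the simple comodules take over this role.

\begin{corollary}
Let $k$ be a field, and assume that $C_0$ is coseparable. Then $F$ is $H$-separable if and only if there is a total integral on every simple right $C$-comodule. If $C$ is pointed, this means that for every grouplike element $g$ there is a linear map $\varphi_g:C\to A$ with
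$$\varphi_g(g)=1,\qquad\psi(g\ot\varphi_g(c))=\varphi_g(c_{(1)})\ot c_{(2)}\quad(c\in C).$$
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{easy}. Conversely, let $M$ be an entwined module and $S$ its socle as a comodule. Taking a direct sum, we obtain a total integral on $S$. Hence there is a colinear map $f:S\ot C\to M$ such that $f\circ\rho_S$ is the inclusion. The injective comodule $S\ot C$ contains an injective hull $E$ of $\rho(S)$, and $f$ is injective on $E$. So $f(E)$ is a direct summand of $M$ containing the socle, and therefore equals $M$. Thus $M$ is an injective comodule, and Theorem~\ref{main} applies.
\end{proof}

\subsubsection*{Total integrals and residue fields}
The last statement of Theorem~\ref{criterion} gives a local criterion in the original setting of \cite[Theorem 5.20]{CM}. No flatness or finiteness condition on $A$ is needed.

\begin{corollary}
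Let $L$ be a finitely generated projective Hopf algebra over a commutative ring $k$, and let $A$ be an $L$-comodule algebra. There is a total integral $L\to A$ if and only if there is a total integral $L\ot\kappa(\gp)\to A\ot\kappa(\gp)$ for every prime ideal $\gp$.
\end{corollary}

\begin{proof}
Total integrals are preserved by extension of scalars. If they exist over all residue fields, they exist over their algebraic closures, where the Maschke property then holds by \cite{Doi85}. Theorem~\ref{criterion} provides $\theta$, and $l\mapsto\theta(1\ot l)$ is a total integral.
\end{proof}

\begin{example}\rm
This fails in infinite rank, so the first clauses in Theorem~\ref{criterion} cannot be omitted in general. Let $k=\mathbb{C}[a]$, let $L=k[t]$ with $t$ primitive, and let
$$A=\mathbb{C}[a,b,c,d]/(ad-bc-1).$$
Right translation on $SL_2$ by upper unitriangular matrices gives a coaction with $a,c$ coinvariant, $\rho(b)=b\ot1+a\ot t$ and $\rho(d)=d\ot1+c\ot t$. A total integral $\varphi$ gives an element $s=\varphi(t)$ with $\rho(s)=s\ot1+1\ot t$. Conversely, such an element gives the total integral $t^n\mapsto s^n$.

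Over $\kappa(\gp)$ we can take $s=b/a$ if $a\notin\gp$, and $s=-bd$ if $a\in\gp$. Over $k$, the derivation $a\,\partial/\partial b+c\,\partial/\partial d$ would map $s$ to $1$. This is impossible: the derivation is the action of an element of $\mathfrak{sl}_2$, and $\mathbb{C}1$ is a direct summand of the $\mathfrak{sl}_2$-module $A$.
\end{example}

\subsubsection*{Projectivity of entwined modules and the dual theorem}
From now on $k$ is a field. For $F_1\circ H$, each of the properties $F$-Maschke, dual $F$-Maschke and $F$-semisimple says that all short exact sequences of entwined modules split in $\Mm_A$. In view of the action maps $\mu_M:M\ot A\to M$, this means that every entwined module is a projective $A$-module.

For Doi's $[L,C]$-modules over a Hopf algebra, this property implies $F$-separability \cite[Theorem 5.21]{CM}. In general, one more condition appears. We call $\Mm(\psi)_A^C$ {\it locally finite} if every entwined module that is finitely generated over $A$ has finite length and a finite dimensional endomorphism algebra, both taken in $\Mm(\psi)_A^C$.

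\begin{theorem}\label{dual}
Let $(A,C,\psi)$ be an entwining structure over a perfect field. The following assertions are equivalent:\\
1) $H$ is $F$-separable;\\
2) $F_1\circ H$ is $F$-separable;\\
3) there is a linear map $e:C\to A\ot A$, $e(c)=e^1(c)\ot e^2(c)$, such that for all $a\in A$ and $c\in C$
$$e^1(c)\ot e^2(c)a=a_\psi e^1(c^\psi)\ot e^2(c^\psi),\qquad e^1(c)e^2(c)=\varepsilon(c)1;$$
4) the maps $\mu_M$ have $A$-linear sections $\sigma_M$, natural in $M\in\Mm(\psi)_A^C$;\\
5) $F_1\circ H$ is $F$-Maschke, and $\Mm(\psi)_A^C$ is locally finite.
\end{theorem}

\begin{proof}
$2)\Rightarrow1)$ is clear, and $1)\Leftrightarrow3)$ is \cite[Proposition 5.13]{CM}.\\
$3)\Rightarrow4)$: put $\sigma_M(m)=m_{[0]}e^1(m_{[1]})\ot e^2(m_{[1]})$.\\
$4)\Rightarrow2)$: for a linear map $f:M\to N$, put $\Pp(f)=\mu_N\circ(f\ot I_A)\circ\sigma_M$.

$4)\Rightarrow5)$: every entwined module is a direct summand of a free $A$-module, which gives the Maschke property. Let $M$ be finitely generated over $A$. Let $W$ be the smallest subspace of $M$ with $\sigma_M(M)\subset W\ot A$. It is finite dimensional, and it is spanned by the elements $(I\ot\alpha)(\sigma_M(m))$ with $\alpha\in A^*$ and $m\in M$. For a subobject $N\subset M$, naturality gives $\sigma_M(N)\subset(N\cap W)\ot A$, so that
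$$N=(N\cap W)A.$$
Hence $M$ has length at most $\dim W$. By naturality again, every endomorphism of $M$ preserves $W$. Since $M=WA$, the endomorphism algebra of $M$ embeds in $\End_k(W)$.

$5)\Rightarrow4)$: every entwined module is the directed union of quotients of modules $V\ot A$, with $V$ a finite dimensional comodule. So $\Mm(\psi)_A^C$ is a $k$-linear Grothendieck category generated by objects of finite length, with finite dimensional morphism spaces between such objects. By Takeuchi's Theorem \cite[Theorem 5.1]{Tak}, a category with these properties is $k$-linearly equivalent to $\Mm^D$ for some coalgebra $D$. The functor $F$ then becomes an exact $k$-linear functor $\Phi:\Mm^D\to\Mm_A$ that preserves colimits and has projective values. We identify $\Phi(W\ot V)$ with $W\ot\Phi(V)$, naturally in the vector space $W$ and the comodule $V$.

Since $k$ is perfect, the coradical $D_0$ has a form $\gamma$ as in (\ref{cosep}). By the dual Wedderburn--Malcev Theorem \cite[Theorem 5.4.2]{Mont}, there is a coalgebra retraction $\pi:D\to D_0$. For $V\in\Mm^D$, let $V_\pi\in\Mm^D$ be the space $V$ with coaction $(I\ot\pi)\circ\rho$. The maps
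$$\nu_V:V\ot D_0\to V_\pi,\qquad\nu_V(v\ot d)=v_{[0]}\gamma(\pi(v_{[1]})\ot d)$$
are colinear and natural in $V$. As $\Phi(D/D_0)$ is projective, the inclusion $\Phi(D_0)\to\Phi(D)$ has an $A$-linear retraction $r$. Consider the natural $A$-linear map
$$\beta_V:\ \Phi(V)\xrightarrow{\Phi(\rho_V)}V\ot\Phi(D)\xrightarrow{I\ot r}V\ot\Phi(D_0)\xrightarrow{\Phi(\nu_V)}\Phi(V_\pi).$$
If $V$ is simple, then $\rho_V$ takes values in $V\ot D_0$ and $V_\pi=V$, so $\beta_V=\Phi(\nu_V\circ\rho_V)$ is the identity. The source and target of $\beta$ are exact and preserve direct limits. Hence $\beta$ is an isomorphism.

It follows that $\Phi$ is a retract of the functor $V\mapsto V\ot\Phi(D_0)$. Since $\Phi(D_0)$ is projective, its action map has an $A$-linear section. Tensoring with $V$ gives natural sections for $V\ot\Phi(D_0)$, and these pass to the retract $\Phi$.
\end{proof}

Local finiteness cannot be omitted over any field. For $C=k$ and $A=k(x)$, all entwined modules are projective, but the endomorphism algebra of $A$ is infinite dimensional. It is, however, automatic for a large class of algebras, including finite dimensional algebras and finitely generated commutative algebras.

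\begin{corollary}
Let $(A,C,\psi)$ be an entwining structure over a perfect field. Assume that $A$ is right noetherian, and that its ideals of finite codimension have zero intersection. Then $H$ is $F$-separable if and only if every entwined module is projective as an $A$-module.
\end{corollary}

\begin{proof}
By Theorem~\ref{dual}, it suffices to deduce local finiteness from projectivity. Let $M$ be an entwined module that is finitely generated over $A$. It is a noetherian $A$-module. Every inclusion of subobjects splits over $A$, so an infinite strictly descending chain would produce an infinite direct sum of nonzero $A$-submodules. Hence $M$ has finite length.

Suppose that $M$ is simple. It embeds in a free $A$-module, so $M/MJ\neq0$ for some ideal $J$ of finite codimension. The endomorphism algebra of $M$ is a division algebra, and therefore embeds in the finite dimensional algebra $\End_k(M/MJ)$. By induction on the length, all morphism spaces between objects of finite length are finite dimensional.
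\end{proof}

\end{document}
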